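# Instance-optimal Lipschitz algorithms for minimum S–T cut

Claude

*Autonomous unpublished manuscript*

## Abstract

Liu, Velegkas, Yoshida and Zhou find an $S$–$T$ cut of weight $(1+O(n^{-1/2}))\mathrm{OPT}+O(\lambda_2)$ with pointwise Lipschitz constant $O(n/\lambda_2)$, where $\lambda_2$ is the algebraic connectivity. We remove the dependence on $\lambda_2$ and determine the whole tradeoff between accuracy and stability. The optimal constant is $\Theta(n/a)$ for additive error $a$, and $\Theta(n/(\mathrm{OPT}\ln C))$ for approximation ratio $C>1$.

Our main algorithm is also instance-optimal. When edge insertions are allowed, its stability at every input is within a constant factor of that of any algorithm with the same additive or $(1+\varepsilon)$ guarantee, for $\varepsilon\le 1/4$.

Against $\beta$-balanced cuts, we improve the ratio from $O(1/\beta)$ to $1+\varepsilon$ and the Lipschitz constant from $O(\sqrt n/(\beta^2\lambda_2))$ to the optimal $O(1/(\varepsilon\beta\lambda_2))$. We also settle the average sensitivity of additive approximations to minimum $s$–$t$ cut.

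## 1. Introduction

### 1.1 Setting

Fix a graph $(V,E)$ on $n$ vertices and disjoint nonempty sets $S,T\subseteq V$. Let $U=V\setminus(S\cup T)$ and $N=|U|\ge1$. We identify the cut $S\cup X$ with $X\subseteq U$. For $w\in\mathbb R_{\ge0}^E$, its weight is

$$F_w(X)=\sum_{e\in E}w_ef_e(X),$$

where $f_e(X)$ indicates that $e$ is cut. Write $\mathrm{OPT}(w)=\min_XF_w(X)$, and call $\mathrm{ex}_w(X)=F_w(X)-\mathrm{OPT}(w)$ the *excess* of $X$. The function $\mathrm{OPT}$ is $1$-Lipschitz in $\ell_1$.

Apart from statements involving $\lambda_2$, our upper bounds use only that each $f_e:2^U\to[0,1]$ is submodular. They therefore also hold for directed graphs, for hypergraphs of any rank, and for general sums of submodular functions. In the last case, minimum cut computations are replaced by submodular minimizations.

The earth mover's distance $\mathrm{EMD}$ between two random sets is the minimum of $\mathbb E|X\triangle Y|$ over all couplings. For a randomized algorithm $\mathcal A$, define

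$$\mathrm{Lip}_{\mathcal A}(w)=\limsup_{w'\to w}\frac{\mathrm{EMD}(\mathcal A(w),\mathcal A(w'))}{\|w-w'\|_1},\qquad
\mathrm{Lip}^*_{\mathcal A}(w)=\sup_{w'\ne w}\frac{\mathrm{EMD}(\mathcal A(w),\mathcal A(w'))}{\|w-w'\|_1}.$$

The first is the *pointwise Lipschitz constant* of Kumabe and Yoshida [KY]. We call the second the *anchored* constant. It controls perturbations of every size, and $\mathrm{Lip}\le\mathrm{Lip}^*$.

### 1.2 Previous results

The best bounds I know of are those of Liu, Velegkas, Yoshida and Zhou [LVYZ], for undirected graphs. Let $\lambda_2$ be the second smallest eigenvalue of the weighted Laplacian. With any fixed failure probability, they obtain the following.

- **Main theorem (Theorem 7.1).** A cut of weight $(1+O(n^{-1/2}))\mathrm{OPT}+O(\lambda_2)$, with $\mathrm{Lip}=O(n/\lambda_2)$. Their Theorem 7.3 gives a matching lower bound on a family with $\mathrm{OPT}=\Theta(\lambda_2)$.
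- **Balanced cuts (Theorem 7.2).** A cut of expected weight $O(\mathrm{OPT}_\beta/\beta)$, with $\mathrm{Lip}=O(\sqrt n/(\beta^2\lambda_2))$. Here $\mathrm{OPT}_\beta$ is the least weight of an $S$–$T$ cut with at least $\beta n$ vertices on each side. The output need not be balanced.
- **Arbitrary additive error (Appendix B).** Expected excess $a$, with $\mathrm{Lip}=O(n^2/a)$.

For unweighted graphs, Varma and Yoshida [VY] obtain additive error $O(n^{2/3})$ with average sensitivity $O(n^{2/3})$. They also show that exact algorithms need average sensitivity $\Omega(n)$. Recent sensitivity lower bounds such as [YZ, FHY] concern other problems.

### 1.3 New results

A *$\rho$-Lipschitz budget* is a function $\alpha:\mathbb R^E_{\ge0}\to\mathbb R_{\ge0}$ with $|\alpha(w)-\alpha(w')|\le\rho\|w-w'\|_1$. Examples are a constant ($\rho=0$), $\varepsilon\,\mathrm{OPT}$ ($\rho=\varepsilon$), and $\lambda_2$ ($\rho=2$, by Weyl's inequality). With the convention $1/0=\infty$, define

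$$\kappa_\alpha(w)=\max_{X\ne Y}\frac{|X\triangle Y|}{\alpha(w)+\mathrm{ex}_w(X)+\mathrm{ex}_w(Y)}\ \le\ \frac{N}{\alpha(w)}.\tag{1}$$

This measures how far apart nearly optimal cuts can be. It can be much smaller than $N/\alpha(w)$. For example, if some optimum $X^*$ satisfies $\mathrm{ex}_w(X)\ge g|X\triangle X^*|$ for all $X$, then $\kappa_\alpha(w)\le1/g$ for every budget.

**Theorem 1 (main theorem).** For every $\rho$-Lipschitz budget $\alpha$ there is an algorithm $\mathcal A$ with the following properties. It uses one random number $\xi$, the value $\alpha(w)$, and fewer than $2N$ minimum cut computations.

**(a)** For every $w$ and every $\xi$, the output $\mathcal A_\xi(w)$ is an $S$–$T$ cut of weight at most $\mathrm{OPT}(w)+\alpha(w)$.

**(b)** For all $w\neq w'$,

$$\mathbb E_\xi|\mathcal A_\xi(w)\triangle\mathcal A_\xi(w')|\le(3+\rho/2)\min\{\kappa_\alpha(w),\kappa_\alpha(w')\}\,\|w-w'\|_1.$$

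In particular, $\mathrm{Lip}^*_{\mathcal A}(w)\le(3+\rho/2)\kappa_\alpha(w)$.

**(c)** Suppose that $\rho<1/2$ and that every $v\in U$ has an edge from $S$ and an edge to $T$, possibly of weight zero. Let $\mathcal B$ be any algorithm whose expected excess is within the budget $\alpha$ on all inputs. Then for **every** $w$,

$$\mathrm{Lip}^*_{\mathcal B}(w)\ge\frac{(1-2\rho)^2}{16}\,\kappa_\alpha(w).$$

If $\alpha(w)>0$, the right side is also a lower bound on $\mathrm{Lip}_{\mathcal B}(\hat w)$ for some $\hat w\ge w$.

The condition on edges in (c) holds whenever edge insertions are allowed. In that case, on no input does any algorithm, efficient or not, beat $\mathcal A$ by more than a factor of $48$ for constant budgets, or $200$ for $\rho\le1/4$.

Such a statement requires the anchored constant. If $\alpha(w)>0$, an algorithm can be hard-wired to be constant near $w$, which makes its pointwise constant at $w$ zero.

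Theorem 1 improves both cut theorems of [LVYZ].

**Corollary 2.** For undirected graphs, $0<\varepsilon\le1$ and $0<\beta<1/2$, there are efficient algorithms with the following guarantees. Feasibility and the weight bounds hold with probability one.

| | Cut weight at most | $\mathrm{Lip}^*$ at most |
|---|---|---|
| (i) | $(1+n^{-1/2})\mathrm{OPT}+\lambda_2$ | $4.5\,n/(\lambda_2+\mathrm{OPT}/\sqrt n)$ |
| (ii) | $\mathrm{OPT}+\lambda_2$ | $4n/\lambda_2$ |
| (iii) | $(1+\varepsilon)\mathrm{OPT}$ | $3.5\,n/(\varepsilon\,\mathrm{OPT})\le7n/(\varepsilon\lambda_2)$ |
| (iv) | $(1+\varepsilon)\mathrm{OPT}_\beta$ | $7/(\varepsilon\beta\lambda_2)$ |

As in [LVYZ], the output in (iv) need not be balanced. For $\varepsilon,\beta\le1/4$, bound (iv) is optimal up to a constant factor, even for $\mathrm{Lip}$.

For example, take the unit $\sqrt n\times\sqrt n$ grid with $S$ and $T$ two opposite sides. Then $\mathrm{OPT}=\sqrt n$ and $\lambda_2=\Theta(1/n)$, so the bound of [LVYZ] is $O(n^2)$. Row (i) gives $O(n)$ at the same accuracy, and row (iii) gives $O(\sqrt n/\varepsilon)$.

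Simpler variants of the algorithm determine the two worst-case tradeoffs within small explicit factors.

**Theorem 3.**

**(a)** For every $a>0$, a single minimum cut computation gives excess at most $a$ always, expected excess at most $a/8$, and $\mathrm{Lip}^*\le N/a$. On the complete graph with $|S|=|T|=1$, every algorithm with expected excess at most $a/8$ has $\mathrm{Lip}(w)\ge N/(2a)$ for some $w$.

**(b)** For every $C>1$, two minimum cut computations give weight at most $C\cdot\mathrm{OPT}$ always, with $\mathrm{Lip}(w)\le 3N/(2\,\mathrm{OPT}(w)\ln C)$. On a path whose ends are the terminals, every algorithm with expected weight at most $C\cdot\mathrm{OPT}$ has $\mathrm{Lip}(w)\ge N/(16\,\mathrm{OPT}(w)\ln C)$ for some $w>0$.

For an unweighted graph $G$, the *sensitivity* of $\mathcal A$ is the maximum of $\mathrm{EMD}(\mathcal A(G),\mathcal A(G-e))$ over the edges $e$ of $G$. The *average sensitivity* [VY] is the mean of the same quantity.

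**Theorem 4.** Let $1\le a\le n/40$. Minimum $s$–$t$ cut on simple unweighted $n$-vertex graphs has an algorithm with additive error $a$ and sensitivity at most $n/a$. Every algorithm with expected additive error at most $a$ has average sensitivity at least $n/(800a)$ on some such graph.

Thus both bounds $O(n^{2/3})$ of [VY] improve simultaneously to $\sqrt n$, even for worst-case deletions. They cannot both be $o(\sqrt n)$.

### 1.4 Method and credit

We give every vertex the same random reward $\theta$ for joining the $S$ side and solve the resulting problem exactly. Each vertex $v$ switches sides at a single threshold $b_v$. The key estimate, Proposition 7, says that the threshold vector is $2$-Lipschitz from $\ell_1$ to $\ell_1$, in every dimension. We then choose the range of $\theta$ by a water-filling rule, whose level turns out to be exactly $1/\kappa_\alpha$.

The thresholds are classical. They form Fujishige's minimum-norm base [F] and are the breakpoints of parametric minimum cut [GGT]; see also [B]. Proposition 7 is inspired by $L^1$ contraction for order-preserving maps [CT] and for total variation flow [ABCM]. The lower bounds adapt the idea in [LVYZ] of interpolating between two inputs that force different cuts. We prove everything we need about the thresholds.

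## 2. Thresholds and their stability

For $b\in\mathbb R^U$, write $b(X)=\sum_{v\in X}b_v$. The sets $\{b<\theta\}=\{v:b_v<\theta\}$ and $\{b\le\theta\}$ are the *level sets* of $b$.

**Lemma 5 (classical).** Let $F:2^U\to\mathbb R$ be submodular. There is a vector $b=b^F$ such that, for every $\theta$, the sets $\{b<\theta\}$ and $\{b\le\theta\}$ are the smallest and largest minimizers of $F(X)-\theta|X|$. Every level set $X$ satisfies

$$F(X)=F(\emptyset)+b(X).\tag{2}$$

*Proof.* Let $X$ be a minimizer at $\theta$ and $Y$ a minimizer at $\theta'>\theta$. Optimality and submodularity give

$$\theta'|X\setminus Y|\le F(X\cup Y)-F(Y)\le F(X)-F(X\cap Y)\le\theta|X\setminus Y|.$$

Hence $X\subseteq Y$.

Let $b_v$ be the infimum of those $\theta$ at which some minimizer contains $v$. It is finite, because the only minimizer is $\emptyset$ for very negative $\theta$ and $U$ for very positive $\theta$. By the nesting just proved, every minimizer at $\theta$ lies between $\{b<\theta\}$ and $\{b\le\theta\}$. These two sets coincide unless $\theta$ is a coordinate of $b$. Taking one-sided limits shows that both are minimizers for every $\theta$.

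It follows that $F(\{b\le\theta\})-F(\{b<\theta\})=\theta\,|\{b=\theta\}|$. Summing over the levels gives (2). ∎

**Computing $b$.** For cuts, minimizing $F_w(X)-\theta|X|$ is one minimum cut computation. If $\theta>0$, add an edge of weight $\theta$ from $S$ to each $v\in U$. Otherwise add an edge of weight $-\theta$ from each $v\in U$ to $T$.

All of $b$ is found by the standard recursion. Given level sets $X\subsetneq Y$, initially $\emptyset$ and $U$, put $\theta=(F(Y)-F(X))/|Y\setminus X|$. By (2), this is the mean of $b$ on $Y\setminus X$. Compute $\{b<\theta\}$. If it equals $X$, then $b=\theta$ on $Y\setminus X$. Otherwise it lies strictly between $X$ and $Y$, and we recurse on both parts. This takes at most $2N-1$ minimizations.

For an ordering $\pi$ of $U$, let $\pi_{<v}$ be the set of elements before $v$. For $P\subseteq U$, define the sum of marginals

$$m_F(\pi,P)=\sum_{v\in P}\big(F(\pi_{<v}\cup\{v\})-F(\pi_{<v})\big).$$

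**Lemma 6.** Let $F$ be submodular, $b=b^F$ and $P\subseteq U$.

1. Suppose that whenever $u\in P$ precedes $v\notin P$ in the ordering $\sigma$, it also precedes $v$ in the ordering $\pi$. Then $m_F(\sigma,P)\le m_F(\pi,P)$.
2. Every ordering $\sigma$ satisfies $m_F(\sigma,P)\le F(P)-F(\emptyset)$.
3. Let $\pi$ list $U$ by nondecreasing $b$. If ties are broken with $P$ last, then $m_F(\pi,P)\le b(P)$. If ties are broken with $P$ first, then $m_F(\pi,P)\ge b(P)$.

*Proof.* (1) Transform $\sigma$ into $\pi$ by repeatedly swapping adjacent elements that are in the opposite order from $\pi$. Each pair is swapped at most once, from its $\sigma$-order to its $\pi$-order.

A swap changes only the marginals of the two swapped elements, and it preserves their sum. So $m_F(\cdot,P)$ is unchanged if both or neither lie in $P$. Otherwise the hypothesis forces the element of $P$ to move earlier. By submodularity, its marginal does not decrease.

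(2) Apply part 1 with an ordering $\pi$ that lists all of $P$ first.

(3) Fix a value $\theta$ of $b$. Put $X=\{b<\theta\}$, $Y=\{b\le\theta\}$ and $Q=P\cap(Y\setminus X)$. With $P$ last, the elements of $Q$ contribute $F(Y)-F(Y\setminus Q)$. This is at most $\theta|Q|$, because $Y$ is a minimizer at $\theta$. With $P$ first, they contribute $F(X\cup Q)-F(X)$. This is at least $\theta|Q|$, because $X$ is a minimizer at $\theta$. Now sum over $\theta$. ∎

**Proposition 7.** If $F$ and $H$ are submodular, then

$$\|b^{F+H}-b^F\|_1\le2\max_XH(X)-H(\emptyset)-H(U).$$

Consequently, writing $b^w$ for $b^{F_w}$,

$$\|b^w-b^{w'}\|_1\le2\|w-w'\|_1.\tag{3}$$

*Proof.* Let $b=b^F$, $b'=b^{F+H}$ and $P=\{v:b'_v>b_v\}$. Let $\sigma$ list $U$ by nondecreasing $b'$, breaking ties with $P$ first. Let $\pi$ list $U$ by nondecreasing $b$, breaking ties with $P$ last.

If $u\in P$ precedes $v\notin P$ in $\sigma$, then

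$$b_u<b'_u\le b'_v\le b_v,$$

so $u$ precedes $v$ in $\pi$. The three parts of Lemma 6 now give

$$\begin{aligned}
b'(P)&\le m_{F+H}(\sigma,P)=m_F(\sigma,P)+m_H(\sigma,P)\\
&\le m_F(\pi,P)+H(P)-H(\emptyset)\\
&\le b(P)+H(P)-H(\emptyset).
\end{aligned}$$

By (2), $b'(U)-b(U)=H(U)-H(\emptyset)$. Therefore

$$\|b'-b\|_1=2\big(b'(P)-b(P)\big)-\big(b'(U)-b(U)\big)\le2H(P)-H(\emptyset)-H(U).$$

For (3), change one weight at a time. At the step for $e$, let $F$ be the objective with the smaller of the two weights, and let $H=|w_e-w'_e|f_e$. The bound follows from $0\le f_e\le1$. ∎

The thresholds also control the excess.

**Lemma 8.** Let $b=b^w$ and $X_0=\{b<0\}$. Every $X\subseteq U$ satisfies

$$\mathrm{ex}_w(X)\ge\sum_{v\in X\triangle X_0}|b_v|,$$

with equality if $X$ is a level set.

*Proof.* Parts 2 and 3 of Lemma 6 give $F_w(X)\ge F_w(\emptyset)+b(X)$. By (2), equality holds for level sets. The set $X_0$ is a level set and is optimal by Lemma 5. Finally, $b(X)-b(X_0)=\sum_{v\in X\triangle X_0}|b_v|$. ∎

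## 3. The algorithm

For $b\in\mathbb R^U$ and $r\ge0$, put

$$\Phi_b(r)=\sum_{v\in U}(r-|b_v|)^+,$$

where $x^+=\max\{x,0\}$. This function is continuous. It vanishes up to $\min_v|b_v|$ and then increases with slope at least $1$.

> **Algorithm $\mathcal A$.**
> 1. Compute $b=b^w$.
> 2. Let $\Lambda$ be the largest solution of $\Phi_b(\Lambda)=\alpha(w)$.
> 3. Draw $\xi$ uniformly from $[-1/2,1/2]$.
> 4. Return $\{b<\xi\Lambda\}$ if $\xi\le0$, and $\{b\le\xi\Lambda\}$ if $\xi>0$.

**Lemma 9.** We have $\kappa_\alpha(w)=1/\Lambda$. The maximum in (1) is attained by the nested pair $X^-=\{b<-\Lambda\}$ and $X^+=\{b\le\Lambda\}$.

*Proof.* For any $X$ and $Y$, we have $X\triangle Y\subseteq(X\triangle X_0)\cup(Y\triangle X_0)$. Hence Lemma 8 gives

$$\Lambda|X\triangle Y|\le\sum_{v\in X\triangle Y}\big(|b_v|+(\Lambda-|b_v|)^+\big)\le\mathrm{ex}_w(X)+\mathrm{ex}_w(Y)+\alpha(w).$$

The set $Z=X^+\setminus X^-=\{v:|b_v|\le\Lambda\}$ is nonempty, because $\Lambda\ge\min_v|b_v|$. Also $X^-\subseteq X_0\subseteq X^+$. The equality case of Lemma 8 gives

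$$\mathrm{ex}_w(X^-)+\mathrm{ex}_w(X^+)=\sum_{v\in Z}|b_v|=\Lambda|Z|-\alpha(w).$$

So this pair attains equality. ∎

### Proof of Theorem 1(a)

The output $X$ is a level set, and $|b_v|\le\Lambda/2$ for every $v\in X\triangle X_0$. By Lemma 8,

$$\mathrm{ex}_w(X)=\sum_{v\in X\triangle X_0}|b_v|\le\sum_{v\in X\triangle X_0}(\Lambda-|b_v|)\le\Phi_b(\Lambda)=\alpha(w).\qquad∎$$

### Proof of Theorem 1(b)

Let $(b,\Lambda)$ and $(b',\Lambda')$ be computed from $w$ and $w'$. By symmetry, assume $\Lambda\ge\Lambda'$. By Lemma 9, the minimum in the statement is $1/\Lambda$, so we may assume $\Lambda>0$. We pass from $(b,\Lambda)$ to $(b',\Lambda)$ and then to $(b',\Lambda')$, applying step 4 with the same $\xi$ each time.

*Changing the thresholds.* The variable $\xi\Lambda$ is uniform on an interval of length $\Lambda$. So the first change moves $v$ with probability at most $|b_v-b'_v|/\Lambda$.

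*Changing the level.* Put $c=|b'_v|$. We claim that the second change moves $v$ with probability at most

$$\frac{(\Lambda-c)^+-(\Lambda'-c)^+}{2\Lambda}.\tag{4}$$

This quantity is nonnegative, and $v$ never moves if $c=0$ or $c>\Lambda/2$. So let $0<c\le\Lambda/2$.

If $v$ moves, then $\xi$ has the sign of $b'_v$ and $|\xi|\Lambda'\le c\le|\xi|\Lambda$. Put $\mu=\max\{c,\Lambda'\}\le\Lambda$ and $y=\min\{1/2,c/\mu\}$. Since $|\xi|\le1/2$ and $|\xi|\mu\le c$, we get

$$\frac{y\mu}{\Lambda}\le\frac c\Lambda\le|\xi|\le y.$$

Thus $\xi$ lies in a fixed interval of length $y(1-\mu/\Lambda)\le(\Lambda-\mu)/(2\Lambda)$. The last expression equals (4), which proves the claim.

*Summing.* The numerators in (4) sum to

$$\Phi_{b'}(\Lambda)-\Phi_{b'}(\Lambda')\le\|b-b'\|_1+\Phi_b(\Lambda)-\Phi_{b'}(\Lambda')=\|b-b'\|_1+\alpha(w)-\alpha(w').$$

Adding the two changes and using (3),

$$\mathbb E|\mathcal A_\xi(w)\triangle\mathcal A_\xi(w')|\le\frac{3\|b-b'\|_1+\alpha(w)-\alpha(w')}{2\Lambda}\le\frac{3+\rho/2}{\Lambda}\,\|w-w'\|_1.\qquad∎$$

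**Finite precision.** We describe algorithms with exact real arithmetic, but $\mathcal A$ can be simulated exactly in expected polynomial time. Let $w$ be rational, so that $b$ is rational of polynomial size. Suppose $\alpha(w)$ can be computed to $k$ bits in time polynomial in $k$ and the input size. Then so can $\Lambda$, which is a $1$-Lipschitz function of $\alpha(w)$.

The output depends only on the sign of $\xi$ and on comparisons of $|\xi|\Lambda$ with the nonzero values $|b_v|$. For $\eta\le|b_v|/2$, the two compared numbers are within $\eta$ of each other with probability at most $4\eta/|b_v|$. So we reveal bits of $\xi$ and refine $\Lambda$ until all comparisons are decided. Beyond a polynomial number of bits, the precision needed has a geometric tail.

**Dynamic graphs.** Keep $\xi$ fixed during a sequence of weight updates. The maintained cut is always within the budget. If the updates do not depend on $\xi$, Theorem 1(b) bounds the expected recourse of each update.

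## 4. A lower bound at every instance

We use a mean value inequality to pass from finite perturbations to pointwise constants.

**Lemma 10.** Let $g$ map $[p,q]$ into a metric space with metric $d$, and put $L=d(g(p),g(q))/(q-p)$. Then some $z\in[p,q]$ satisfies

$$\limsup_{x\to z}\frac{d(g(x),g(z))}{|x-z|}\ge L.$$

*Proof.* By the triangle inequality, if an interval has difference quotient at least $L$, then so does one of its halves. Repeated bisection gives nested intervals $[p_i,q_i]$ with quotient at least $L$, shrinking to a point $z$. For each $i$, one of $[p_i,z]$ and $[z,q_i]$ is nondegenerate and has quotient at least $L$. ∎

**Lemma 11.** Assume the hypotheses of Theorem 1(c). Fix $w$ and $X\subsetneq Y\subseteq U$, and put

$$D=|Y\setminus X|,\qquad R=2\alpha(w)+\mathrm{ex}_w(X)+\mathrm{ex}_w(Y).$$

Then $\mathrm{Lip}^*_{\mathcal B}(w)\ge(1-2\rho)^2D/(8R)$. If $R>0$, the same bound holds for $\mathrm{Lip}_{\mathcal B}(\hat w)$ at some $\hat w\ge w$.

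*Proof.* Let $Z=Y\setminus X$ and $\tau>0$. Form $w^+$ from $w$ by adding $\tau/D$ to an edge from $S$ to $v$, for each $v\in Z$. Form $w^-$ in the same way, using edges from $v$ to $T$. Both are at distance $\tau$ from $w$, and

$$F_{w^+}(W)=F_w(W)+\frac\tau D|Z\setminus W|,\qquad F_{w^-}(W)=F_w(W)+\frac\tau D|Z\cap W|.$$

In particular, $\mathrm{OPT}(w^+)\le F_w(Y)$ and $\mathrm{OPT}(w^-)\le F_w(X)$. Hence, for every $W$,

$$\frac\tau D|Z\setminus W|\le\mathrm{ex}_{w^+}(W)+\mathrm{ex}_w(Y),\qquad\frac\tau D|Z\cap W|\le\mathrm{ex}_{w^-}(W)+\mathrm{ex}_w(X).$$

Apply these to the outputs of $\mathcal B$ and use $\alpha(w^\pm)\le\alpha(w)+\rho\tau$. This gives

$$\mathbb E|Z\setminus\mathcal B(w^+)|+\mathbb E|Z\cap\mathcal B(w^-)|\le D(2\rho+R/\tau).$$

Under any coupling, a vertex of $Z$ counted in neither term lies in $\mathcal B(w^+)\triangle\mathcal B(w^-)$. So $\mathrm{EMD}(\mathcal B(w^+),\mathcal B(w^-))\ge D(1-2\rho-R/\tau)$. By the triangle inequality, some $w'\in\{w^+,w^-\}$ satisfies

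$$\frac{\mathrm{EMD}(\mathcal B(w),\mathcal B(w'))}{\|w-w'\|_1}\ge\frac D{2\tau}\Big(1-2\rho-\frac R\tau\Big).$$

If $R=0$, let $\tau\to0$. Otherwise take $\tau=2R/(1-2\rho)$, which gives the stated bound. Lemma 10, applied on the segment from $w$ to $w'$, gives $\hat w$. ∎

### Proof of Theorem 1(c)

Apply Lemma 11 to the pair $X^-\subsetneq X^+$ of Lemma 9. For this pair, $R$ is at most twice the denominator in (1). Hence $D/R\ge\kappa_\alpha(w)/2$. ∎

The argument also covers algorithms that meet the budget only with probability $1-\eta$. Failure adds at most $\eta D$ to each of the two expectations above. So the bound holds with $\rho+\eta$ in place of $\rho$, provided $\rho+\eta<1/2$.

## 5. Proof of Corollary 2

For vectors $(z_v)_{v\in V}$ with mean $\bar z$, the variational characterization of $\lambda_2$, applied in each coordinate, gives

$$\sum_{uv\in E}w_{uv}\|z_u-z_v\|^2\ge\lambda_2\sum_{v\in V}\|z_v-\bar z\|^2.\tag{5}$$

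**Rows (i)–(iii).** Use Theorem 1 and (1) with the budgets $\lambda_2+\mathrm{OPT}/\sqrt n$, $\lambda_2$ and $\varepsilon\,\mathrm{OPT}$. These are $3$-, $2$- and $1$-Lipschitz respectively. Applying (5) to the indicator of an optimal cut gives $\mathrm{OPT}\ge\lambda_2(n-1)/n\ge\lambda_2/2$. This proves the second inequality in (iii).

**Row (iv).** We take the budget from the standard semidefinite relaxation of balanced cut:

$$\mathrm{SDP}_\beta(w)=\min\Big\{\tfrac14\sum_{uv\in E}w_{uv}\|z_u-z_v\|^2\ :\ z_v\in\mathbb R^n,\ \|z_v\|=1,\ \|\bar z\|\le1-2\beta\Big\}.$$

This bounded, strictly feasible semidefinite program can be solved to $k$ bits in polynomial time. It has three properties.

- It is $1$-Lipschitz, being a minimum of linear functions of $w$ with coefficients in $[0,1]$.
- It is at most $\mathrm{OPT}_\beta$, because the $\pm1$ indicator of a $\beta$-balanced cut is feasible.
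- By (5), it is at least $\frac14\lambda_2n\big(1-(1-2\beta)^2\big)=\beta(1-\beta)n\lambda_2\ge\beta n\lambda_2/2$.

Apply Theorem 1 with $\alpha=\varepsilon\,\mathrm{SDP}_\beta$. The output has weight at most $\mathrm{OPT}+\varepsilon\,\mathrm{OPT}_\beta\le(1+\varepsilon)\mathrm{OPT}_\beta$, and

$$\mathrm{Lip}^*\le\frac{3.5\,n}{\varepsilon\beta n\lambda_2/2}=\frac7{\varepsilon\beta\lambda_2}.$$

**Optimality of (iv).** Take the complete graph with $|S|=|T|=\lceil\beta n\rceil$, where $n\ge\max\{8,1/\beta\}$. Then $|S|\le2\beta n$ and $N\ge n/2-2\ge n/4$. Every $S$–$T$ cut is $\beta$-balanced, so $\mathrm{OPT}_\beta=\mathrm{OPT}$ for all weights.

Let $w$ be the all-ones vector. Then $\lambda_2(w)=n$, both $\emptyset$ and $U$ are optimal, and $\mathrm{OPT}(w)\le2\beta n^2$. For $\alpha=\varepsilon\,\mathrm{OPT}$, this gives $\kappa_\alpha(w)\ge1/(8\varepsilon\beta\lambda_2(w))$.

By Theorem 1(c), every $(1+\varepsilon)$-approximation has some $\hat w\ge w$ with

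$$\mathrm{Lip}(\hat w)\ge\frac1{512\,\varepsilon\beta\lambda_2(w)}\ge\frac1{512\,\varepsilon\beta\lambda_2(\hat w)}.$$

The last step holds because $\lambda_2$ is nondecreasing in the weights. ∎

## 6. Proof of Theorem 3

### Additive error

*Upper bound.* Put $r=a/N$. Draw $\theta$ uniformly from $[-r,r]$ and return $\{b^w<\theta\}$. By Lemma 5, this takes one minimum cut computation.

By Lemma 8, the excess is always at most $Nr=a$, and its expectation is

$$\sum_{v\in U}|b_v|\,\frac{(r-|b_v|)^+}{2r}\le\frac{Nr}8=\frac a8.$$

Use the same $\theta$ for $w$ and $w'$. By (3), the expected symmetric difference is at most

$$\frac{\|b^w-b^{w'}\|_1}{2r}\le\frac Na\,\|w-w'\|_1.$$

*Lower bound.* In the complete graph with unit weights and $|S|=|T|=1$, both $\emptyset$ and $U$ are optimal. Apply Lemma 11 to this pair with the constant budget $a/8$. Then $D=N$ and $R=a/4$, which gives $N/(2a)$.

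### Multiplicative error

*Upper bound.* If $\mathrm{OPT}(w)=0$, return an optimum. Otherwise put $r=\mathrm{OPT}(w)/N$ and $\ell=\ln C$. Draw $u$ uniformly from $[-\ell,\ell]$ and return $\{b^w<\theta\}$, where

$$\theta=\operatorname{sgn}(u)\,(e^{|u|}-1)\,r.$$

By Lemma 8, the excess is at most $N|\theta|\le(C-1)\mathrm{OPT}(w)$.

A vertex $v$ is returned exactly when $u>\psi(b_v,r)$, where $\psi(c,r)=\operatorname{sgn}(c)\ln(1+|c|/r)$. Both partial derivatives of $\psi$ have absolute value at most $1/r$. Use the same $u$ for a nearby $w'$, and put $r'=\mathrm{OPT}(w')/N$. The expected symmetric difference is at most

$$\frac{\|b^w-b^{w'}\|_1+N|r-r'|}{2\ell\min\{r,r'\}}\le\frac{3\|w-w'\|_1}{2\ell\min\{r,r'\}}.$$

Letting $w'\to w$ proves the upper bound.

*Lower bound.* Take an $s$–$t$ path with $N$ inner vertices. For $x\in[-4\ell,4\ell]$, let $w(x)$ give weight $\min\{1,e^x\}$ to the first edge, $\min\{1,e^{-x}\}$ to the last edge, and $1$ to all others. Then $\mathrm{OPT}(w(x))=e^{-|x|}$.

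At $x=-4\ell$, the cut $\emptyset$ has weight $C^{-4}$ and every other cut has weight at least $1$. An algorithm with expected ratio $C$ therefore returns another cut with probability at most $(C-1)/(C^4-1)\le1/4$. Symmetrically, at $x=4\ell$ it returns $U$ with probability at least $3/4$. The expected output sizes differ by at least $N/2$, so the EMD between the two outputs is at least $N/2$.

Apply Lemma 10 to the output distribution as a function of $x$. It gives a point $z$ at which the upper limit of the difference quotients is at least $N/(16\ell)$. As $x\to z$,

$$\frac{\|w(x)-w(z)\|_1}{|x-z|}\to e^{-|z|}=\mathrm{OPT}(w(z)).$$

Hence $\mathrm{Lip}(w(z))\ge N/(16\,\ell\,\mathrm{OPT}(w(z)))$. ∎

**Remark.** Appendix B of [LVYZ] adds $\frac\Lambda2\|y\|_2^2$ to the cut relaxation and returns $X_\tau=\{v\in U:y_v\le\tau\}$ for a uniform $\tau\in[0,1]$. It bounds the Lipschitz constant by $O(n/\Lambda)$. Up to an additive constant, that objective equals

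$$\int_0^1\big(F_w(X_\tau)-\Lambda\tau|X_\tau|\big)\,d\tau.$$

By Lemma 5, its minimizer is $b^w/\Lambda$ clipped to $[0,1]$. So (3) shows that the constant is at most $2/\Lambda$. The factor $n$ lost there comes from the strong convexity analysis, and unweighted regularization already achieves the optimal worst-case additive tradeoff.

## 7. Proof of Theorem 4

For the upper bound, view a simple graph as a $0/1$ weight vector on the complete graph and apply Theorem 3(a).

For the lower bound, put $k=\lfloor(n-3)/3\rfloor$ and $q=\lceil4a\rceil$. Since $1\le a\le n/40$, we have $k\ge n/4$ and $q\le5a\le k/2$.

Let $G_0$ have terminals $s,t$, a hub $h$, and vertices $x_i,y_i,z_i$ for $1\le i\le k$, padded with isolated vertices. Its $5k$ edges are

$$sx_i,\quad x_ih,\quad hy_i,\quad y_it,\quad hz_i\qquad(1\le i\le k).$$

Let $\mathcal B$ have expected additive error at most $a$. Let $\phi(G)$ be the expected number of leaves $z_i$ that $\mathcal B(G)$ puts on the $s$ side. Then $|\phi(G)-\phi(G')|\le\mathrm{EMD}(\mathcal B(G),\mathcal B(G'))$. Exchanging the roles of the two sides if necessary, assume $\phi(G_0)\ge k/2$.

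Delete any $q$ edges at $s$. The resulting graph $G$ has $\mathrm{OPT}\le k-q$. Consider a cut of $G$ with $j$ of the leaves $z_i$ on the $s$ side.

- If $h$ is on the $s$ side, the cut has weight at least $k$, so its excess is at least $q$.
- If $h$ is on the $t$ side, the cut has weight at least $k-q+j$, so its excess is at least $j$.

In both cases the excess is at least $qj/k$. Hence $\phi(G)\le ak/q\le k/4$.

Now form $G_1,\dots,G_q$ by repeatedly deleting a uniformly random remaining edge at $s$. The total decrease in $\phi$ is at least $k/4$. So there are $i<q$ and a realization $G$ of $G_i$ such that $\phi(G)-\phi(G-e)$ has mean at least $k/(4q)$ over the edges $e$ of $G$ at $s$.

There are at least $k/2$ such edges, out of at most $5k$ in total. The average sensitivity of $\mathcal B$ on $G$ is therefore at least

$$\frac1{10}\cdot\frac k{4q}\ge\frac k{200a}\ge\frac n{800a}.\qquad∎$$

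## References

- **[ABCM]** F. Andreu, C. Ballester, V. Caselles and J. M. Mazón. Minimizing total variation flow. *Differential and Integral Equations* 14 (2001), 321–360.
- **[B]** F. Bach. Learning with submodular functions: a convex optimization perspective. arXiv:1111.6453.
- **[CT]** M. G. Crandall and L. Tartar. Some relations between nonexpansive and order preserving mappings. *Proc. Amer. Math. Soc.* 78 (1980), 385–390.
- **[F]** S. Fujishige. Lexicographically optimal base of a polymatroid with respect to a weight vector. *Math. Oper. Res.* 5 (1980), 186–196.
- **[FHY]** N. Fleming, M. Hopkins and Y. Yoshida. Sensitivity and locality lower bounds via low-soundness Label Cover. arXiv:2604.02582.
- **[GGT]** G. Gallo, M. D. Grigoriadis and R. E. Tarjan. A fast parametric maximum flow algorithm and applications. *SIAM J. Comput.* 18 (1989), 30–55.
- **[KY]** S. Kumabe and Y. Yoshida. Lipschitz continuous algorithms for graph problems. FOCS 2023. arXiv:2211.04674.
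- **[LVYZ]** Q. C. Liu, G. Velegkas, Y. Yoshida and F. Zhou. Pointwise Lipschitz continuous graph algorithms. arXiv:2405.08938.
- **[VY]** N. Varma and Y. Yoshida. Average sensitivity of graph algorithms. SODA 2021. arXiv:1904.03248.
- **[YZ]** Y. Yoshida and Z. Zhang. Sensitivity lower bounds via locally testable codes. arXiv:2606.31657.
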